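\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{question}{Question}[section]
\newtheorem{theorem}[question]{Theorem}
\newtheorem{corollary}[question]{Corollary}
\newtheorem{lemma}[question]{Lemma}
\newtheorem{example}[question]{Example}
\def\N{\mathcal{N}}
\def\G{\mathcal{G}}
\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\def\cont{\mathfrak{c}}
\def\non{\mathrm{non}(\mathcal{M})}
\def\ded{\operatorname{ded}}
\def\rest{\upharpoonright}

\title{Covering Baire and compact spaces by few discrete sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $dis(X)$ be the least size of a cover of $X$ by discrete sets, and let $\Delta(X)$ be the least size of a non-empty open subset of $X$. We prove that every Baire developable space satisfies $\Delta(X) \leq \cont \cdot dis(X)$, and that the factor $\cont$ can always be dropped if and only if $\non=\cont$. We answer a question of Juh\'asz and Szentmikl\'ossy with a ZFC example of a compact space such that $dis(X)<\Delta(X)$. Such a space can have tightness $\omega_1$, but it cannot be countably tight. Every compact space satisfies $\Delta(X) \leq 2^{dis(X)}$, and this bound is attained. Finally, we determine in ZFC all the values of $dis(X)$ at which a compact counterexample exists.
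\end{abstract}

\maketitle

\section{Introduction}

Spaces are non-empty and Hausdorff, and a space is \emph{crowded} if none of its points is isolated. Our terminology follows \cite{En}, \cite{G2} and \cite{J}. We write $dis(X)$ for the least size of a cover of $X$ by discrete subspaces, $\Delta(X)$ for the least size of a non-empty open subset of $X$, and $\non$ for the least size of a non-meager set of reals.

Answering Juh\'asz and van Mill \cite{JM}, Gruenhage \cite{G1} proved that $dis(X) \geq \cont$ for crowded compact $X$. Juh\'asz and Szentmikl\'ossy \cite{JS} then showed that $dis(X) \geq 2^\kappa$ whenever $X$ is compact and all its points have character at least $\kappa$, and they raised the following problem.

\begin{question} \cite{JS} \label{qjs}
Does every compact space $X$ satisfy $dis(X) \geq \Delta(X)$?
\end{question}

Spadaro \cite{S1} proved this inequality for Baire developable spaces and for regular Baire $\sigma$-spaces, in both cases assuming $\omega_1$-expandability. In \cite{S2} he proved it for compact spaces which are hereditarily collectionwise Hausdorff, polyadic, Gul'ko or homogeneous, and he obtained $\Delta(X) \leq 2^{dis(X)}$ for power homogeneous compacta. Among the cases he left open are Corson compacta and compacta with a dense Baire metrizable subspace.

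In Section 2 we show that every Baire $p$-space and every Baire $\sigma$-space has a non-meager subset of size at most $dis(X)$. Both theorems of \cite{S1} follow from this, and we can also say what happens without expandability. Every Baire developable space satisfies $\Delta(X) \leq \cont \cdot dis(X)$, and they all satisfy $dis(X) \geq \Delta(X)$ if and only if $\non=\cont$. The example needed for the ``only if'' part is in Section 3, where the same construction gives a negative answer to Question \ref{qjs} in ZFC.

In the last section we find out how much of the inequality remains true for compact spaces. It holds for the countably tight ones, while in tightness $\omega_1$ the gap can be the largest possible, namely $\Delta(X)=2^{dis(X)}$. For an infinite cardinal $\kappa$, it holds for all compact $X$ with $dis(X)=\kappa$ if and only if $\nu \leq \kappa<2^\nu$ for some strong limit cardinal $\nu$ of countable cofinality.

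\section{Baire $p$-spaces and $\sigma$-spaces}

If $X$ has an isolated point then $\Delta(X)=1$, so upper bounds on $\Delta(X)$ need only be proved for crowded spaces. Discrete subsets of a crowded space are nowhere dense, hence $dis(X) \geq \omega_1$ if $X$ is crowded and Baire. We will often use the inequality $|Y| \leq dis(X) \cdot w(Y)$, for $Y \subset X$.

The first lemma is a reformulation of the idea behind Gruenhage's theorem that perfect maps do not raise $dis$ (see \cite{G1} and \cite{JS}).

\begin{lemma} \label{key}
Let $\kappa \geq dis(X)$ be infinite. One can assign to each $N \subset X$ a set $A(N) \subset N$ of size at most $\kappa$ so that the following holds: every non-empty compact $F \subset X$ has an open neighbourhood $O$ such that $A(N) \cap F \neq \emptyset$ whenever $F \subset N \subset O$.
\end{lemma}

\begin{proof}
Let $X=\bigcup_{\alpha<\kappa} D_\alpha$ with each $D_\alpha$ discrete. For $e \subset \kappa$ put $C_e=\bigcap_{\alpha \in e} \overline{D_\alpha}$, where $C_\emptyset=X$. Let $A(N)$ be the union of those sets $N \cap C_e$, $e \in [\kappa]^{<\omega}$, which are finite.

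Given $F$, compactness and Zorn's Lemma provide a maximal $E \subset \kappa$ such that $Z=F \cap C_E$ is non-empty. For $z \in Z$ choose $\alpha(z)$ with $z \in D_{\alpha(z)}$, and an open $O_z$ with $O_z \cap \overline{D_{\alpha(z)}}=\{z\}$. By maximality $\alpha(z) \in E$. So the compact set $Z$ is discrete, and hence finite. The compact set $F \setminus \bigcup_{z \in Z} O_z$ misses $C_E$, so it misses $C_e$ for some finite $e \subset E$, which we may take to contain every $\alpha(z)$. Then
$$F \cap C_e=Z=C_e \cap \bigcup_{z \in Z} O_z.$$
Thus $O=X \setminus (C_e \setminus Z)$ is an open neighbourhood of $F$. If $F \subset N \subset O$ then $N \cap C_e=Z$, so $Z \subset A(N)$.
\end{proof}

A \emph{$\sigma$-space} is a space, not necessarily regular, with a network $\N=\bigcup_{n \in \omega} \N_n$ in which each $\N_n$ is a discrete family. Every developable space is a first-countable $\sigma$-space. To see that no regularity is needed for this, let $\{\G_n : n \in \omega\}$ be a development and well-order each $\G_m$. For $G \in \G_m$ let $N(G,m,n)$ be the set of those $x$ for which $G$ is the first member of $\G_m$ containing $x$ and $st(x,\G_n) \subset G$. These sets form a network, and for fixed $m,n$ no member of $\G_n$ meets two of them.

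A Tychonoff space $X$ is a \emph{$p$-space} if there are families $\mathcal{P}_n$ of open subsets of $\beta X$, each covering $X$, such that $\bigcap_{n \in \omega} st(x,\mathcal{P}_n) \subset X$ for all $x \in X$. With these families fixed, call $U \subset X$ \emph{$n$-small} if its closure in $\beta X$ lies in a member of $\mathcal{P}_n$. We have the following.

\begin{itemize}
\item[(P)] Suppose that $U_n$ is a non-empty $n$-small open subset of $X$ and $\overline{U_{n+1}} \subset U_n$, for all $n \in \omega$. If $F=\bigcap_{n} U_n$ is non-empty, then $F$ is compact and each neighbourhood of $F$ contains some $U_n$.
\end{itemize}

Indeed, the closures of the $U_n$ in $\beta X$ intersect in a subset of $X$, which must be $F$. A \v Cech-complete space is a Baire $p$-space for which we can, and will, take each $\mathcal{P}_n$ to be a singleton. In that case $F$ is automatically non-empty.

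A \emph{scheme} in an open subset $V$ of a $p$-space is a sequence $\{\U_n: n \in \omega\}$, where $\U_n$ is a disjoint family of non-empty $n$-small open subsets of $V$ with union dense in $V$, and the closure of each member of $\U_{n+1}$ lies in a member of $\U_n$. Schemes are built level by level, by taking maximal disjoint families.

\begin{theorem} \label{main}
Let $X$ be a Baire space which is a $p$-space or a $\sigma$-space. Then every non-empty open $V \subset X$ contains a non-meager set of size at most $dis(X)$.
\end{theorem}

\begin{proof}
We may assume that $V$ is crowded, so $\kappa=dis(X)$ is infinite. Take the assignment of Lemma \ref{key} and suppose that $A(N)$ is meager for every $N \subset V$. Write $A(N)=\bigcup_{k \in \omega} A_k(N)$ with each $A_k(N)$ nowhere dense.

Let first $X$ be a $\sigma$-space. Applying Lemma \ref{key} to singletons, we see that $V$ is covered by the countably many sets
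$$\bigcup \{A_k(N): N \in \N_n,\ N \subset V\}, \qquad k,n \in \omega.$$
Each of them is nowhere dense, being the union of a discrete family of nowhere dense sets. This is impossible in a Baire space.

Let now $X$ be a $p$-space. Build a scheme in $V$ with one further requirement: if $U_0 \supset \dots \supset U_n$ with $U_i \in \U_i$, then the members of $\U_{n+1}$ inside $U_n$ miss the nowhere dense set $\bigcup_{i,k \leq n} A_k(U_i)$. As $X$ is Baire, there are $U_n \in \U_n$ such that $F=\bigcap_n U_n \neq \emptyset$. By construction $F$ misses every $A(U_n)$. By (P) and Lemma \ref{key} it meets one of them, a contradiction.
\end{proof}

\begin{corollary} \label{exp}
If $X$ is a Baire $p$-space or a regular Baire $\sigma$-space, then $\Delta(X) \leq \min\{2^{dis(X)}, dis(X)^{t(X)}\}$.
\end{corollary}

\begin{proof}
Let $X$ be crowded, $\kappa=dis(X)$, $\tau=t(X)$, and let $A$ be non-meager with $|A| \leq \kappa$. Then $\overline{A}$ has non-empty interior and weight at most $2^\kappa$, so $|\overline{A}| \leq 2^\kappa$. Also, $\overline{A}$ is the union of at most $\kappa^\tau$ closures of sets of size at most $\tau$, and each such closure has size at most $\kappa \cdot 2^\tau$.
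\end{proof}

Following \cite{S1}, call $X$ \emph{$\kappa$-expandable} if for each closed discrete $D \subset X$ there are open sets $U_x \ni x$, for $x \in D$, such that no point belongs to $U_x$ for more than $\kappa$ many $x$.

\begin{corollary} \label{normal}
Let $X$ be a Baire $\sigma$-space and $\kappa=dis(X)$. Then $dis(X) \geq \Delta(X)$ in each of the following cases:
\begin{enumerate}
\item $X$ is $(\omega_1 \cdot \kappa)$-expandable;
\item $X$ is normal and $2^\kappa<2^{\kappa^+}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $\kappa<\Delta(X)$. Then $X$ is crowded and $\kappa \geq \omega_1$. If $A$ is non-meager and $|A| \leq \kappa$, then $|\overline{A}|>\kappa$, so $\overline{A}$ contains a discrete set of size $\kappa^+$. Each point of this set is isolated in it by a member of some $\N_n$. Fixing $n$, we get a closed discrete $D \subset \overline{A}$ of size $\kappa^+$. In case (1) every $U_x$ meets $A$, so $|D| \leq \kappa$. In case (2) Jones' Lemma, applied to $\overline{A}$, gives $2^{\kappa^+} \leq 2^\kappa$. Both conclusions are contradictory.
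\end{proof}

Case (1) contains Theorems 2.2 and 2.8 of \cite{S1}. As it does not assume regularity, it answers Question 2.10 of that paper in the negative.

To do without expandability we need to know more about the size of non-meager sets. For crowded completely metrizable spaces, the least such size was computed by Brian \cite{Br}, and the next two lemmas use the same counting as his lower bounds. The recursion which ends the proof of the first one is adapted from the free sequence approach to \v Sapirovski\u\i's theorem on point-countable $\pi$-bases (see \cite{T}).

In a Baire $\sigma$-space, let $N^*$ be the interior of $\overline{N}$ and put $\mathcal{S}=\{N \in \N: N^* \neq \emptyset\}$. For each $n$ the sets $N^*$, $N \in \N_n$, are pairwise disjoint. Since $\bigcup (\N \setminus \mathcal{S})$ is meager, every non-empty open set contains a member of $\mathcal{S}$.

\begin{lemma} \label{power}
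Let $X$ be a Baire space which is a $\sigma$-space or a countably tight $p$-space. Then $d(V)^\omega \leq \cont \cdot dis(X)$ for some non-empty open $V \subset X$.
\end{lemma}

\begin{proof}
We may assume that no non-empty open set is separable.

\medskip
\noindent \textbf{Claim:} There are a non-empty open $V$, a cardinal $\lambda \geq d(V)$, dense open subsets $W_\eta$ of $V$ for $\eta<\lambda$, and a set $G$ comeager in $V$, such that each point of $G$ lies in $W_\eta$ for only countably many $\eta$.

\begin{proof}[Proof of Claim.]
Suppose that $X$ is a $\sigma$-space. Choose $V$ so as to minimize the number $\lambda$ of members of $\mathcal{S}$ contained in $V$. Then $\lambda \geq d(V)$, and each non-empty open subset of $V$ contains $\lambda$ members of $\mathcal{S}$. List as $\{(N_\xi,\eta_\xi): \xi<\lambda\}$ all pairs $(N,\eta)$ with $N \in \mathcal{S}$, $N \subset V$ and $\eta<\lambda$. Recursively pick distinct $M_\xi \in \mathcal{S}$ with $M_\xi \subset N_\xi^* \cap V$, and put
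$$W_\eta=V \cap \bigcup \{M_\xi^*: \eta_\xi=\eta\}.$$
The set $M_\xi^*$ is a non-empty open subset of $\overline{N_\xi}$, so it meets $N_\xi$. Hence $W_\eta$ meets every member of $\mathcal{S}$ inside $V$, and is dense in $V$. No point is in uncountably many $M^*_\xi$, so we can take $G=V$.

Suppose now that $X$ is a countably tight $p$-space. Let $V_0$ be a non-empty open set of least $\pi$-weight $\lambda$. Then $\lambda$ is uncountable, and all non-empty open subsets of $V_0$ have $\pi$-weight $\lambda$. Fix a scheme in $V_0$ and let $\U=\bigcup_n \U_n$. If some non-empty open subset of $V_0$ meets fewer than $\lambda$ members of $\U$, let $V$ be such a set. Otherwise let $V=V_0$. Put $G=V \cap \bigcap_n \bigcup \U_n$. Take a $\pi$-base $\mathcal{B}$ of $V$ of size $\lambda$ and list $\mathcal{B} \times \lambda$ as $\{(B_\xi,\eta_\xi): \xi<\lambda\}$. It suffices to find non-empty open sets $P_\xi \subset B_\xi$ such that each point of $G$ is in $P_\xi$ for only countably many $\xi$, for then we can set $W_\eta=\bigcup\{P_\xi: \eta_\xi=\eta\}$.

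If each non-empty open subset of $V_0$ meets at least $\lambda$ members of $\U$, pick distinct $T_\xi \in \U$ meeting $B_\xi$ and put $P_\xi=B_\xi \cap T_\xi$.

In the remaining case $V$ meets fewer than $\lambda$ members of $\U$. We recursively choose non-empty open sets $P_\xi,Q_\xi$ with $\overline{P_\xi} \subset Q_\xi \subset B_\xi$. At stage $\xi$, let $\A_\xi$ consist of the non-empty finite intersections of sets of the form $U \cap V$, $P_\zeta$ or $V \setminus \overline{Q_\zeta}$, where $U \in \U$ and $\zeta<\xi$. Since $|\A_\xi|<\lambda=\pi w(B_\xi)$ and $X$ is regular, we can make our choice so that
\begin{equation} \label{avoid}
\text{no member of $\A_\xi$ is contained in $\overline{Q_\xi}$.}
\end{equation}
Assume that some $x \in G$ lies in $P_{\xi_i}$ for a strictly increasing sequence $\{\xi_i: i<\omega_1\}$. Let $x \in U_n \in \U_n$ and $F=\bigcap_n U_n$. For $j<\omega_1$ consider the family of closed sets
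$$\mathcal{H}_j=\{\overline{P_{\xi_i}}: i<j\} \cup \{X \setminus Q_{\xi_i}: j \leq i<\omega_1\}.$$
The intersection of any finite subfamily meets every $U_n$. Indeed, intersect $U_n \cap V$ with the relevant sets $P_{\xi_i}$, obtaining a set containing $x$. Then remove the relevant sets $\overline{Q_{\xi_i}}$ one at a time, in increasing order of $i$. By (\ref{avoid}) each step leaves a non-empty set.

By (P), each such finite intersection meets the compact set $F$, so there is $y_j \in F \cap \bigcap \mathcal{H}_j$. Take $y \in \bigcap_{i<\omega_1} \overline{\{y_j: j>i\}}$. Then $y \in \overline{P_{\xi_i}} \subset Q_{\xi_i}$ for every $i$. But countable tightness gives an $i$ such that $y \in \overline{\{y_j: j \leq i\}} \subset X \setminus Q_{\xi_i}$, a contradiction.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

By Theorem \ref{main} there is a non-meager $A \subset V$ with $|A| \leq dis(X)$. For each countable $b \subset \lambda$ choose a point of $A \cap G \cap \bigcap_{\eta \in b} W_\eta$. By the claim, each point is chosen for at most $\cont$ many sets $b$. Hence $\lambda^\omega \leq \cont \cdot |A|$.
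\end{proof}

\begin{lemma} \label{nonM}
If $X$ is a crowded Baire $\sigma$-space then $dis(X) \geq \non$.
\end{lemma}

\begin{proof}
Starting from $\U_0=\{X\}$, choose disjoint families $\U_n$ of non-empty open sets, each with dense union, such that:
\begin{itemize}
\item $\U_{n+1}$ refines $\U_n$, and each member of $\U_n$ contains at least two members of $\U_{n+1}$;
\item if $U \in \U_{n+1}$ and $N \in \N_n$, then $U \subset N^*$ or $U \cap N^*=\emptyset$.
\end{itemize}
Label the members of $\U_{n+1}$ by $0$ and $1$ so that both labels occur inside each member of $\U_n$. Reading off the labels defines a map $f$ from the comeager set $G=\bigcap_n \bigcup \U_n$ to the Cantor set $2^\omega$.

Let $E \subset 2^\omega$ be nowhere dense, and let $O \subset X$ be non-empty and open. Choose $n$ and $N \in \mathcal{S} \cap \N_n$ with $N \subset O$, and then $U \in \U_{n+1}$ with $U \subset N^* \subset \overline{O}$. At some later level there is $U' \subset U$ whose sequence of labels has no extension in $E$. The non-empty open set $U' \cap O$ misses $f^{-1}(E)$. So $f^{-1}(E)$ is nowhere dense. It follows that $f(A \cap G)$ is non-meager whenever $A$ is, and Theorem \ref{main} finishes the proof.
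\end{proof}

\begin{theorem} \label{tight}
Let $X$ be a Baire space which is a countably tight $p$-space, a regular countably tight $\sigma$-space, or a first-countable $\sigma$-space. Then $\Delta(X) \leq \cont \cdot dis(X)$. In the last two cases, $\non=\cont$ implies $dis(X) \geq \Delta(X)$.
\end{theorem}

\begin{proof}
By Lemma \ref{power} there are a non-empty open $V$ and a dense $D \subset V$ such that $|D|^\omega \leq \cont \cdot dis(X)$. The closures of the countable subsets of $D$ cover $V$. Each of them has weight at most $\cont$ if $X$ is regular, and size at most $\cont$ if $X$ is first-countable. So $|V| \leq \cont \cdot dis(X)$. The last statement follows from Lemma \ref{nonM}.
\end{proof}

\begin{corollary} \label{dev}
Let $X$ be a Baire developable space. Then $dis(X) \geq \Delta(X)$, unless $\non \leq dis(X)<\Delta(X) \leq \cont$.
\end{corollary}

These results also settle Questions 3.3, 3.6 and 3.7 of \cite{S1}, the first being understood to concern Baire spaces. Under GCH, no Baire $\sigma$-space with $dis(X)<\Delta(X)$ is first-countable or normal, by Theorem \ref{tight} and Corollary \ref{normal}. By Lemma \ref{nonM} the same is true in the usual model of MA in which $\cont=\omega_2$ and $2^\kappa=\kappa^+$ for all $\kappa \geq \omega_2$. So such spaces cannot be constructed from ZFC, from CH, or from MA$+\neg$CH.

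\section{Large spaces with small covers}

All our examples are obtained by attaching a copy of a fixed space to every node of a tree of finite sequences. This pattern also underlies Example 3.2 of \cite{S1}, which modifies a space of Bailey and Gruenhage \cite{BG}.

Let $K$ be a zero-dimensional space whose set $I$ of isolated points is infinite and dense. Put
$$S(K)=I^\omega \cup \{s^\frown k: s \in I^{<\omega},\ k \in K \setminus I\}.$$
For $s \in I^n$ and a clopen $O \subset K$ let
$$[s,O]=\{x \in S(K): x \supset s \text{ and } x(n) \in O\}, \qquad [s]=[s,K].$$
Note that $[s,\{i\}]=[s^\frown i]$ for $i \in I$. If $s \neq t$ then $[s,O]$ and $[t,O']$ are nested or disjoint, while $[s,O] \cap [s,O']=[s,O \cap O']$. So these sets form a base for a topology. They are clopen, since the complement of $[s,O]$ is
$$[s,K \setminus O] \cup \bigcup_{m<n} [s \rest m, K \setminus \{s(m)\}].$$
No point of $S(K)$ is a proper initial segment of another, so they also separate points. A local base at $x \in I^\omega$ is given by the sets $[x \rest n]$, and one at $s^\frown k$ by the sets $[s,O]$ with $k \in O$.

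\begin{lemma} \label{sub}
The space $X=S(K)$ has the following properties.
\begin{enumerate}
\item The completely metrizable space $I^\omega$ is a dense subspace of $X$.
\item $\Delta(X)=|I|^\omega \cdot |K|$.
\item $|I|^\omega \leq dis(X) \leq |I|^\omega \cdot dis(K)$.
\item $t(X) \leq t(K)$.
\item If $K$ is compact then so is $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $I$ is dense in $K$, every non-empty open set contains some $[s]$. Each $[s]$ meets $I^\omega$ and has size $|X|=|I|^\omega \cdot |K|$. This gives (1) and (2).

For each of the $|I|$ many $s \in I^{<\omega}$, the subspace $\{s^\frown k: k \in K \setminus I\}$ is homeomorphic to $K \setminus I$. Covering $I^\omega$ by singletons, we get the upper bound in (3). For the lower bound, $dis(I^\omega) \geq \Delta(I^\omega)$ by Corollary \ref{normal}.

Points of $I^\omega$ have countable character, and $s^\frown k \in \overline{A}$ if and only if $k$ is in the closure of $\{x(|s|): x \in A \cap [s]\}$. This gives (4).

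For (5), fix an open cover of $X$ and call $s$ \emph{bad} if no finite subfamily covers $[s]$. Given $s$, there are finitely many clopen sets $O$ which cover the compact set $K \setminus I$ and are such that each $[s,O]$ lies in a member of the cover. The rest of $K$ is a compact subset of $I$, hence finite. So if $s$ is bad then some $s^\frown i$ is bad. If the empty sequence were bad, there would be $x \in I^\omega$ with every $x \rest n$ bad. But some $[x \rest n]$ lies in a member of the cover.
\end{proof}

So we need a compact $K$ which is larger than both $|I|^\omega$ and $dis(K)$. Trees with many branches are a classical source of scattered compacta with few isolated points and a large level (see \cite{R} for the Boolean algebraic background).

By a \emph{tree} we mean an infinite set $T$ of transfinite sequences which is closed under initial segments. Give $T$ the topology generated by the sets $\hat{t}=\{u \in T: u \subseteq t\}$ and their complements. Each $\hat{t}$ is a clopen copy of the compact ordinal $dom(t)+1$, so $T$ is locally compact, Hausdorff and zero-dimensional. Its isolated points are the nodes of non-limit length, and they are dense. Each level of $T$ is discrete, because $\hat{t}$ contains no other node of the same length as $t$. Let $K(T)=T \cup \{\infty\}$ be the one-point compactification of $T$.

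\begin{example} \label{ex1}
(ZFC) For every infinite cardinal $\kappa$ with $\kappa^\omega=\kappa$, for instance $\kappa=\cont$, there is a zero-dimensional compact space $X$ with a dense completely metrizable subspace such that $dis(X)=\kappa<\Delta(X)$.
\end{example}

\begin{proof}
Let $\mu$ be the least cardinal with $\kappa^\mu>\kappa$, so that $\omega_1 \leq \mu \leq \kappa$. Let $T$ be the tree of all sequences in $\kappa$ of length at most $\mu$. The isolated points of $K(T)$ have length less than $\mu$, so there are exactly $\kappa$ of them. Counting levels, $dis(K(T)) \leq \mu \leq \kappa$, whereas $|K(T)|=\kappa^\mu$. By Lemma \ref{sub}, $X=S(K(T))$ is compact, $dis(X)=\kappa$ and $\Delta(X)=\kappa^\mu$.
\end{proof}

This answers Question \ref{qjs}, and also the question in \cite{S2} about compacta with a dense Baire metrizable subspace. For suitable $\kappa$ the same space attains both bounds of Corollary \ref{exp}.

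\begin{example} \label{ex2}
(ZFC) A compact space $X$ of tightness $\omega_1$ such that $\Delta(X)=dis(X)^{\omega_1}=2^{dis(X)}$.
\end{example}

\begin{proof}
Let $\kappa$ be a strong limit cardinal of cofinality $\omega_1$, such as $\beth_{\omega_1}$. Then $\kappa^\omega=\kappa$ and $\kappa^{\omega_1}=2^\kappa$. So in the previous proof $\mu=\omega_1$ and $\Delta(X)=2^\kappa$. Corollary \ref{exp} shows that $t(X) \geq \omega_1$. Points of $T$ have character at most $\omega_1$, so by Lemma \ref{sub} it is enough to check that $K(T)$ has countable tightness at $\infty$.

Every chain of $T$ lies in some $\hat{t}$. Hence, for $A \subset T$, we have $\infty \in \overline{A}$ if and only if $A$ is not a finite union of chains. If $A$ has an antichain $\{a_1,\dots,a_n\}$ of largest possible size, then for each $i$ the elements of $A$ comparable with $a_i$ form a chain, and these chains cover $A$. So if $\infty \in \overline{A}$ then $A$ contains an antichain $A_n$ of size $n$ for every $n \in \omega$, and $\infty$ is in the closure of the countable set $\bigcup_n A_n$.
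\end{proof}

It is remarked in \cite{S1} that a Luzin set and the failure of CH yield a Baire Moore space with $dis(X)<\Delta(X)$, and it is suggested there that a small Baire set could replace the Luzin set. The next example carries out this suggestion and attains both ends of the interval in Corollary \ref{dev}.

\begin{example} \label{ex3}
(ZFC) A separable zero-dimensional Baire Moore space $X$ with $dis(X)=\non$ and $\Delta(X)=\cont$.
\end{example}

\begin{proof}
Let $\A$ be an almost disjoint family of $\cont$ infinite subsets of $\omega$, and let $K=\omega \cup \A$ be the Isbell--Mr\'owka space. So $I=\omega$, and the sets $O_n(a)=\{a\} \cup (a \setminus n)$ form a clopen local base at $a \in \A$. By copying a non-meager set into each basic clopen set, we get $B \subset \omega^\omega$ of size $\non$ which is non-meager in every non-empty open set. Let
$$X=B \cup \{s^\frown a: s \in \omega^{<\omega},\ a \in \A\} \subset S(K).$$
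As $B$ is a dense separable Baire subspace, $X$ is separable and Baire. Each $[s] \cap X$ has size $\cont$, so $\Delta(X)=\cont$. The set $X \setminus B$ is a countable union of discrete sets, so $dis(X) \leq \non$.

Let $\G_n$ be the open cover of $X$ formed by the traces of the sets $[s]$ with $|s|=n$ and of the sets $[s,O_n(a)]$ with $|s|<n$ and $a \in \A$. Suppose that $x \in X$ extends $t \in \omega^{<\omega}$, and that $n$ exceeds $|t|$ and all the terms of $t$. Then a member of $\G_n$ can contain $x$ only if its sequence $s$ extends $t$. So $st(x,\G_n) \subset [t]$, and if $x=t^\frown a$ with $a \in \A$ then $st(x,\G_n)=[t,O_n(a)] \cap X$. Thus $\{\G_n: n \in \omega\}$ is a development. Lemma \ref{nonM} now gives $dis(X)=\non$.
\end{proof}

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item $dis(X) \geq \Delta(X)$ for every Baire developable space $X$.
\item $dis(X) \geq \Delta(X)$ for every separable Baire Moore space $X$.
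\item $\non=\cont$.
\end{enumerate}
\end{corollary}

\section{Compact spaces}

Completeness lets us refine the bound $\Delta(X) \leq 2^{dis(X)}$. We will use the result of Juh\'asz and Szentmikl\'ossy quoted in the introduction.

\begin{lemma} \cite{JS} \label{js}
If $F$ is compact, $\nu$ is an uncountable cardinal and $\chi(x,F) \geq \nu$ for all $x \in F$, then $dis(F) \geq 2^\nu$.
\end{lemma}

Suppose that $\kappa$ is infinite and $\kappa^\omega>\kappa$, and let $\nu(\kappa)$ be the least infinite cardinal $\nu$ with $\nu^\omega>\kappa$. Then $\nu=\nu(\kappa)$ is at most $\kappa$. It has countable cofinality, since otherwise $\nu^\omega=\nu \cdot \sup_{\theta<\nu} \theta^\omega \leq \kappa$. If $2 \leq \nu_0<\nu_1<\cdots$ are cardinals with supremum $\nu$, then $\prod_n \nu_n=\nu^\omega$.

\begin{theorem} \label{cech}
Let $X$ be a crowded \v Cech-complete space. Then there is an infinite cardinal $\lambda$ such that $\lambda^\omega \leq dis(X)$ and $\Delta(X) \leq dis(X) \cdot 2^\lambda$.
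\end{theorem}

\begin{proof}
Let $\kappa=dis(X)$. If $\kappa^\omega=\kappa$, take $\lambda=\kappa$ and apply Corollary \ref{exp}. Otherwise let $\nu=\nu(\kappa)$ and choose the $\nu_n$ as above. Our first claim is a variant of Lemma 2.3 of \cite{S2}.

\medskip
\noindent \textbf{Claim 1:} For some $m$, some non-empty open set $U$ contains no disjoint family of $\nu_m$ non-empty open sets.

\begin{proof}[Proof of Claim 1.]
If not, we can choose non-empty $n$-small open sets $U_s$, for $n \in \omega$ and $s \in \prod_{i<n} \nu_i$, so that the sets $U_{s^\frown \xi}$, $\xi<\nu_n$, are pairwise disjoint and have their closures inside $U_s$. By (P) and Lemma \ref{key}, each of the $\nu^\omega$ pairwise disjoint sets $\bigcap_n U_{f \rest n}$, $f \in \prod_n \nu_n$, meets $\bigcup_s A(U_s)$. But the latter set has size at most $\nu \cdot \kappa=\kappa$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

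Since $U$ is crowded, it contains infinitely many disjoint non-empty open sets. Hence $\nu_m$ is uncountable and $c(U) \leq \nu_m$.

\medskip
\noindent \textbf{Claim 2:} For some $n$, the set $Y_n=\{x \in U: \chi(x,X) \leq \nu_n\}$ is somewhere dense.

\begin{proof}[Proof of Claim 2.]
If not, choose non-empty $n$-small open sets $U_n \subset U \setminus Y_n$ with $\overline{U_{n+1}} \subset U_n$. Then $F=\bigcap_n U_n$ is non-empty and compact, and $\chi(x,X) \geq \nu$ for every $x \in F$. If $\mathcal{O}$ is a family of open neighbourhoods of $x$ in $X$ whose closures trace a neighbourhood base at $x$ in $F$, then by (P) the sets $O \cap U_n$, for $O \in \mathcal{O}$ and $n \in \omega$, form a local base at $x$ in $X$. As $\nu$ is uncountable, it follows that $\chi(x,F) \geq \nu$. By Lemma \ref{js}, $dis(F) \geq 2^\nu>\kappa$, which is absurd.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

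Fix $n \geq m$ and a non-empty open $W \subset U$ in which $Y=Y_n \cap W$ is dense. Put $\lambda=\nu_n$, so that $\lambda^\omega \leq \kappa$. The Hajnal--Juh\'asz inequality gives $|Y| \leq 2^{c(Y) \chi(Y)} \leq 2^\lambda$, and hence $\pi w(W) \leq 2^\lambda$. As $W$ is regular, $w(W) \leq \pi w(W)^{c(W)} \leq 2^\lambda$ (see \cite{J} for both inequalities). Therefore $|W| \leq \kappa \cdot 2^\lambda$.
\end{proof}

\begin{theorem} \label{ct}
$dis(X) \geq \Delta(X)$ for every countably tight \v Cech-complete space $X$, and so for every countably tight compact space.
\end{theorem}

\begin{proof}
If $X$ is crowded then $dis(X) \geq \cont$ by Theorem \ref{cech}. Now apply Theorem \ref{tight}.
\end{proof}

Corson compacta are countably tight, so this answers the question about them in \cite{S2}. By Example \ref{ex2}, the hypothesis cannot be weakened to $t(X) \leq \omega_1$.

It remains to decide which values $dis(X)$ can take in a compact counterexample. Example \ref{ex1} covers the cardinals with $\kappa^\omega=\kappa$, and for the others we need a theorem of Chernikov and Shelah. For infinite $\lambda$, let $\ded \lambda$ be the supremum of the numbers of initial segments of linear orders of size at most $\lambda$.

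\begin{lemma} \cite{CS} \label{cs}
$2^\theta \leq \ded(\ded(\ded(\ded \theta)))$ for every infinite cardinal $\theta$.
\end{lemma}

\begin{theorem} \label{spectrum}
For an infinite cardinal $\kappa$ the following are equivalent.
\begin{enumerate}
\item Every compact space $X$ with $dis(X)=\kappa$ satisfies $\Delta(X) \leq \kappa$.
\item Every \v Cech-complete space $X$ with $dis(X) \leq \kappa$ satisfies $\Delta(X) \leq \kappa$.
\item There is a strong limit cardinal $\nu$ of countable cofinality, possibly $\nu=\omega$, such that $\nu \leq \kappa<2^\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3), let $X$ be a crowded space as in (2), and take $\lambda$ from Theorem \ref{cech}. Since $\lambda^\omega \leq \kappa<2^\nu=\nu^\omega$, we have $\lambda<\nu$. So $2^\lambda<\nu \leq \kappa$, and $\Delta(X) \leq \kappa$. Thus (3) implies (2), which obviously implies (1).

Suppose now that (3) fails, so in particular $\kappa \geq \cont$. We show that (1) fails. By Example \ref{ex1} we may assume that $\kappa^\omega>\kappa$. Then $\nu=\nu(\kappa)$ is uncountable, and it is not a strong limit because $\nu \leq \kappa<2^\nu$. Fix a strictly increasing sequence of infinite cardinals $\nu_n$ with supremum $\nu$.

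\medskip
\noindent \textbf{Claim 1:} There are an infinite cardinal $\rho=\rho^\omega \leq \kappa$ and a linear order $L$ of size at most $\rho$ with more than $\kappa$ initial segments.

\begin{proof}[Proof of Claim 1.]
If $\ded \lambda<\nu$ for all infinite $\lambda<\nu$, then Lemma \ref{cs} would make $\nu$ a strong limit. So $\ded \lambda \geq \nu$ for some infinite $\lambda<\nu$. Put $\rho=\lambda^\omega \leq \kappa$. The rest is a standard ultraproduct argument. For each $n$ take a linear order $L_n$ of size at most $\lambda$ with distinct initial segments $J_s$, $s \in \prod_{i \leq n} \nu_i$. Let $L$ be the ultraproduct of the $L_n$ by a free ultrafilter on $\omega$. For $f \in \prod_n \nu_n$, the ultraproduct of the sets $J_{f \rest (n+1)}$ is an initial segment of $L$. If $f \neq g$ then $J_{f \rest (n+1)} \neq J_{g \rest (n+1)}$ for all large $n$. So we obtain $\nu^\omega>\kappa$ distinct initial segments.
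\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

\noindent \textbf{Claim 2:} There is a tree $T$ of size greater than $\kappa$ with at most $\rho$ levels and at most $\rho$ nodes of non-limit length.

\begin{proof}[Proof of Claim 2.]
We use a partition tree of $L$. Fix an auxiliary well-ordering of $L$, and recursively define sets $C_t \subset L$ for certain binary sequences $t$, beginning with $C_\emptyset=L$. If $C_t$ is defined and non-empty, let $p_t$ be its first element in the well-ordering and put
$$C_{t^\frown 0}=\{x \in C_t: x<p_t\}, \qquad C_{t^\frown 1}=\{x \in C_t: x>p_t\}.$$
If $t$ has limit length and $C_u$ is defined for all $u \subsetneq t$, let $C_t$ be the intersection of these sets. Let $T$ consist of those $t$ for which $C_t$ is defined.

The map $t \mapsto p_t$ is one-to-one, so $T$ has at most $\rho$ non-maximal nodes. This bounds both the number of levels and the number of nodes of successor length. Given an initial segment $J$ of $L$, climb $T$ by passing from $t$ to $t^\frown 1$ if $p_t \in J$ and to $t^\frown 0$ otherwise, taking unions at limits. We end at a node $t_J$ with $C_{t_J}=\emptyset$. Each $x \in L$ is discarded at exactly one step along the way, and $x \in J$ if and only if the digit added at that step is $1$. So $t_J$ determines $J$, and $|T|>\kappa$.
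\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

By Lemma \ref{sub}, $Y=S(K(T))$ is compact and $dis(Y) \leq \rho \leq \kappa<\Delta(Y)$. Let $X=Y \times (\kappa+1)$, where $\kappa+1$ has the order topology. Then $dis(X) \leq \kappa<\Delta(X)$. Discrete subsets of a regular uncountable cardinal $\theta$ are non-stationary, so $dis(X) \geq dis(\theta)=\theta$ for every such $\theta \leq \kappa$. Hence $dis(X)=\kappa$, and (1) fails.
\end{proof}

\begin{corollary}
(GCH) Let $\kappa$ be an infinite cardinal. There is a compact space $X$ with $dis(X)=\kappa<\Delta(X)$ if and only if $cf(\kappa)>\omega$, and every such space has $\Delta(X)=2^\kappa$.
\end{corollary}

Without GCH, Theorem \ref{spectrum} still tells us at which cardinals the inequality fails, and Example \ref{ex2} shows that the bound $2^{dis(X)}$ is attained at a proper class of them. We have not determined the largest possible gap at each individual cardinal. Since all our compact examples come from trees with many branches, we ask the following.

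\begin{question}
Is $\Delta(X) \leq \ded(dis(X))$ for every crowded compact space $X$?
\end{question}

\end{document}
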